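\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,220mm},centering]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\cs{\mathbin{\#}}
\def\rhot{\rho^{(2)}}
\def\Bl{B\ell}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\crs{cr}

\begin{document}

\title[Reversal, mutation, and rational concordance]
{Reversal, mutation, and rational concordance of topologically slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K18, 57N70}
\keywords{rational concordance, knot reverse, positive mutation, bipolar filtration}

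\begin{abstract}
We construct topologically slice knots that are not smoothly rationally concordant to their reverses. In fact, every term of the bipolar filtration of topologically slice knots contains infinitely many knots which, together with their reverses, are linearly independent in the rational concordance group modulo knots of Alexander polynomial one. Each of these knots is a positive mutant of a ribbon knot. This answers two questions of Taehee Kim. We also show that positive mutation can change the topological rational concordance class of a knot.
\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}

Given an oriented knot $K$ in $S^3$, write $\tau(K)$ for its \emph{reverse}, the same knot with the other string orientation, and $-K$ for the reverse of its mirror image. A knot is \emph{rationally slice} if it bounds a smooth disk in a smooth rational homology 4-ball with boundary $S^3$. Knots modulo rationally slice knots form the \emph{rational concordance group} $\cC_\Q$. Reversal acts on this group, and we denote the fixed subgroup by $\Fix(\tau)$.

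That reversal can change the ordinary concordance class of a knot goes back to Livingston \cite{Liv83} and to Kirk and Livingston \cite{KL99}. There are two later refinements. T.~Kim and Livingston \cite{KimLiv} found topologically slice examples, which are linearly independent even modulo reversal-invariant classes and knots of Alexander polynomial one. Their proof uses the 3-fold branched cover, which need not bound a rational homology ball when the knot is only rationally slice. T.~Kim \cite[Theorem~1.1]{Kim} proved that $\cC_\Q/\Fix(\tau)$ has infinite rank. His obstruction is topological, and he asked whether a topologically slice knot can differ from its reverse in $\cC_\Q$ \cite[Question~1.5]{Kim}.

He also asked whether positive mutation can change the class of a knot in $\cC_\Q$ \cite[Question~1.4]{Kim}. Here a Conway mutation is \emph{positive} if the rotated tangle fits back in without reversing its strings. Kearton \cite{Kea89} observed that reversing a connected summand is a mutation, but it is not a positive one. For ordinary concordance, positive mutants were distinguished by Kirk and Livingston \cite{KL99,KL01}. The Conway knot is a topologically slice example \cite{Pic20}, and it is now known to have infinite concordance order \cite{DKLT,GP}.

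We answer both questions with one family of knots, which can be placed arbitrarily deep in the bipolar filtration $\cT\supset\cT_0\supset\cT_1\supset\cdots$ of Cochran, Harvey, and Horn \cite{CHH13}. Here $\cT$ is the smooth concordance group of topologically slice knots, and $\cT_n$ consists of the $n$-bipolar classes (see Section~\ref{section:single}). Let $\Delta\subset\cC_\Q$ be the subgroup represented by knots of Alexander polynomial one.

\begin{theorem}\label{theorem:main}
For every $n\ge 0$ there are genus one knots $K_1,K_2,\ldots$ with the following properties.
\begin{enumerate}
\item Each $K_i$ is topologically slice and $n$-bipolar.
\item Each $K_i$ is a positive mutant of a ribbon knot.
\item The knots $K_1,\tau(K_1),K_2,\tau(K_2),\ldots$ are linearly independent in $\cC_\Q/\Delta$.
\end{enumerate}
In particular, the image of $\cT_n$ in $\cC_\Q/(\Fix(\tau)+\Delta)$ has infinite rank for every~$n$.
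\end{theorem}

This implies the main theorems of both \cite{Kim} and \cite{KimLiv}. As far as we know, the last assertion is new for large $n$ even for ordinary concordance.

By \cite[Corollary~5.3]{CDR14}, two knots whose $(p,q)$-cables are concordant are themselves rationally concordant. Cabling commutes with reversal, and a cable of a topologically slice knot is topologically concordant to a torus knot, which is reversible. Thus the knot $K_1$ gives the following sharpening of \cite[Corollary~1.2]{Kim}.

\begin{corollary}\label{corollary:cable}
There is a knot whose $(p,q)$-cable is topologically, but not smoothly, concordant to its own reverse for all coprime $p\ge 1$ and $q$.
\end{corollary}

The question about positive mutants also makes sense in the group $\cC_\Q^{\mathrm{top}}$ defined by locally flat disks in topological rational homology balls. The knots of Theorem~\ref{theorem:main} vanish there, but a change of one companion knot settles this case too. We keep the letter $\Delta$ for the image of $\Delta$ in $\cC_\Q^{\mathrm{top}}$, which is trivial by Freedman's theorem \cite{FQ90}.

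\begin{theorem}\label{theorem:top}
There are genus one knots $K_1,K_2,\ldots$, each a positive mutant of a ribbon knot, such that $K_1,\tau(K_1),K_2,\tau(K_2),\ldots$ are linearly independent in~$\cC_\Q^{\mathrm{top}}$.
\end{theorem}

\begin{corollary}\label{corollary:mutation}
In both $\cC_\Q$ and $\cC_\Q^{\mathrm{top}}$, the differences between knots and their positive mutants generate a subgroup of infinite rank.
\end{corollary}

The proof of Theorem~\ref{theorem:main} plays von Neumann $\rhot$-invariants against Heegaard Floer correction terms of branched covers, a strategy due to Cochran, Harvey, and Horn \cite{CHH13} and to Cha and M.~H.~Kim \cite{CK21}. From \cite{CK21} we take the outer pattern of our knots, the iterated stevedore satellites, the passage to covers of large prime degree, and the only Floer-theoretic computation that we need (Theorem~\ref{theorem:CK}). Covers of large prime degree were applied to rational sliceness by Lee \cite{Lee}. As in \cite{KimLiv,Kim}, string orientation is detected through the fact that reversal exchanges the eigenvalues $q$ and $q^{-1}$ of an Alexander module.

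The new point is to detect this exchange one step further down the derived series, where it can be produced by a positive mutation. We do so by localizing, in the spirit of Cochran, Harvey, and Leidy \cite{CHL11}. Their notion of strong coprimality does not separate $s-q$ from $s-q^{-1}$. We show that these polynomials can still be separated, provided that among certain elements of the group of the slice disk exterior none is conjugate to the inverse of itself or of another (Proposition~\ref{proposition:duality}). Correction terms supply exactly this condition (Lemma~\ref{lemma:separated}).

Our methods need a nontrivial Alexander module, so they leave the following open.

\begin{question}
Does $\tau$ act nontrivially on the subgroup $\Delta$ of $\cC_\Q$?
\end{question}

Section~\ref{section:obstructions} sets up the obstructions. Section~\ref{section:single} constructs the knots and treats one example, and Section~\ref{section:proof} proves Theorems~\ref{theorem:main} and~\ref{theorem:top}.

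Manifolds are oriented, and homology has integer coefficients by default. For a knot $J$ we write $E_J$ for the exterior, $M_J$ for the 0-surgery, $\Sigma_p(J)$ for the $p$-fold cyclic branched cover, and $\crs(J)$ for the crossing number. The unknot is $U$.

\section{Rational sliceness obstructions}\label{section:obstructions}

Throughout this section, $L$ is a knot bounding a locally flat disk in a topological rational homology ball $V$, and $W$ is the exterior of the disk. Thus $\partial W=M_L$, and the inclusion of a meridian into $W$ is a rational homology equivalence. Let $G=\pi_1W$, and let $G_1$ be the kernel of $G\to H_1(W)/\text{torsion}=\langle t\rangle$. We choose $t$ so that the positive meridian of $L$ maps to $t^c$ with $c>0$. The integer $c$ is the \emph{complexity} of \cite{Cha07}.

\subsection{Von Neumann $\rhot$-invariants}

A group $\Gamma$ is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. In that case $\Q\Gamma$ is an Ore domain \cite[Proposition~2.5]{COT03}, and we write $\cK$ for its skew field of fractions. A bar denotes the involution induced by $g\mapsto g^{-1}$.

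A homomorphism $\phi\colon\pi_1M_J\to\Gamma$ has a von Neumann invariant $\rhot(J,\phi)\in\R$. Let $\rhot_0(J)$ be the average of the Levine--Tristram signature function of $J$ over the circle. We use the following known properties.

\begin{theorem}\label{theorem:rho}
Let $\Gamma$ be a PTFA group.
\begin{enumerate}
\item \textup{\cite[Proposition~2.10 and Theorem~4.2]{COT03}} If $\phi\colon G\to\Gamma$ is nontrivial on the meridian of $L$, then $H_*(W;\cK)=0$, and the restriction of $\phi$ to $\pi_1M_L$ satisfies $\rhot(L,\phi)=0$.
\item \textup{\cite[Lemma~2.3]{CHL09}} Let $K$ be obtained from a knot $K'$ by satellite operations along the components of an unlink, with companions $J_1,\ldots,J_r$. Suppose that $\phi\colon\pi_1M_K\to\Gamma$ kills the longitude of each $J_j$. Then $\phi$ induces homomorphisms $\phi'$ on $\pi_1M_{K'}$ and $\phi_j$ on $\pi_1M_{J_j}$, and
\[
\rhot(K,\phi)=\rhot(K',\phi')+\sum_j\rhot(J_j,\phi_j).
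\]
If $\phi_j$ has abelian image, then $\rhot(J_j,\phi_j)$ is $0$ when $\phi$ kills the meridian of $J_j$, and is $\rhot_0(J_j)$ otherwise.
\item \textup{\cite[Theorem~1.9]{Cha16}} Put $\kappa=69\,713\,280$. Then $|\rhot(J,\phi)|\le\kappa\crs(J)$ for every knot $J$ and every $\phi\colon\pi_1M_J\to\Gamma$.
\end{enumerate}
\end{theorem}

A longitude lies in the second derived subgroup of the knot group, so the hypothesis of (2) holds whenever each $\pi_1E_{J_j}$ has metabelian image. Note also that connected sum is the satellite operation along a meridian.

\subsection{Blanchfield duality}

Call a normal subgroup $N$ of $G$ \emph{admissible} if $N\subset G_1$ and $\Gamma=G/N$ is PTFA. Put
\[
H(N)=(N/[N,N])\otimes\Q .
\]
This is the first rational homology of the $\Gamma$-cover of $W$, and it is a left $\Q\Gamma$-module by conjugation. For any submodule $Z\subset H(N)$, the kernel of $N\to H(N)/Z$ is again admissible, and it contains $[N,N]$.

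Similarly, the rational Alexander module $\cA(J)$ of a knot $J$ is $(\pi'/\pi'')\otimes\Q$ for $\pi=\pi_1E_J$, with $s$ acting as conjugation by the positive meridian. It carries the nonsingular Blanchfield form $\Bl$, with values in $\Q(s)/\Q[s^{\pm1}]$, which we take to be linear in the first variable.

Suppose that $E_J$ is embedded in $M_L$ and that $\pi_1E_J$ has abelian image in $\Gamma$. This image is generated by the image $\eta$ of the positive meridian. Inclusion then induces a map $\cA(J)\to H(N)$ which turns the action of $s$ into that of $\eta$. We use the same letter for an element and its image. Subspaces and loops are joined to the basepoint by fixed paths; another choice multiplies a class in $H(N)$ by an element of~$\Gamma$.

The next lemma is a form of the higher-order duality of \cite{COT03,Lei06,CHL09}. We include a proof of the version we need.

\begin{lemma}\label{lemma:linking}
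In this situation assume $\eta\ne1$. Let $x_1,\ldots,x_r,y\in\cA(J)$, and let $f_j\in\Q(s)$ represent $\Bl(x_j,y)$. If $u_1,\ldots,u_r,v\in\Q\Gamma$ satisfy $\sum_j u_jx_j=0$ and $vy=0$ in $H(N)$, then the element $\sum_j u_jf_j(\eta)\bar v$ of $\cK$ lies in $\Q\Gamma$.
\end{lemma}

\begin{proof}
The conclusion does not depend on the representatives $f_j$. Let $\widetilde W$ be the $\Gamma$-cover of $W$. Since $\eta$ has infinite order, the preimage of $E_J$ has a component $\widetilde E$ which is the infinite cyclic cover of $E_J$ and has stabilizer $\langle\eta\rangle$. For rational chains of complementary dimensions in $\widetilde W$ or in $\partial\widetilde W$, put $\langle a,b\rangle=\sum_g(a\cdot gb)g$. Then $\langle ua,vb\rangle=u\langle a,b\rangle\bar v$.

Represent the $x_j$ and $y$ by rational cycles in $\widetilde E$ with disjoint projections to $E_J$. Let $\delta$ be the Alexander polynomial of $J$ evaluated at $\eta$, and choose 2-chains $\sigma_j$ in $\widetilde E$ with $\partial\sigma_j=\delta x_j$. Only translates of $y$ by powers of $\eta$ meet $\widetilde E$. So, by the definition of the Blanchfield form, we may take $f_j(\eta)=\delta^{-1}\langle\sigma_j,y\rangle$.

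By hypothesis there are 2-chains $\sigma$ and $\sigma'$, meeting $\partial\widetilde W$ only along their boundaries, with $\partial\sigma=\sum u_jx_j$ and $\partial\sigma'=vy$. Attach an exterior collar to $W$, and extend $\sigma'$ across it by $vy\times[0,1]$ to a relative cycle $\sigma''$. The chain $\zeta=\sigma-\sum u_j\delta^{-1}\sigma_j$ is a cycle with coefficients in $\cK$. It is null-homologous by Theorem~\ref{theorem:rho}(1), so
\[
0=\langle\zeta,\sigma''\rangle=\langle\sigma,\sigma''\rangle\pm\sum_j u_j\delta^{-1}\langle\sigma_j,y\rangle\bar v .
\]
The first term on the right lies in $\Q\Gamma$, and the lemma follows.
\end{proof}

For $m\ge1$ let $q_m=(m+1)/m$. Two consecutive positive integers are never both $r$th powers with $r\ge2$, so $q_m$ is not a proper power in $\Q$. Consequently
\begin{equation}\label{equation:powers}
q_i^{\,r}\ne q_j\qquad\text{for all $i\ne j$ and all $r\in\Q$.}
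\end{equation}

Now fix $i\ge1$, an abelian normal subgroup $A$ of $\Gamma$, and a subset $X\subset A$ invariant under conjugation in $\Gamma$. For a sign $e=\pm1$, let $S_e=S_e(i,X)$ be the multiplicative subset of $\Q A$ generated by the elements
\[
g-q_i^{-e}\quad(g\in X)\qquad\text{and}\qquad g-q_j,\ \ g-q_j^{-1}\quad(g\in A,\ j\ne i).
\]
Since $S_e$ is commutative and invariant under conjugation, the $S_e$-torsion elements of $H(N)$ form a $\Q\Gamma$-submodule.

\begin{proposition}\label{proposition:duality}
Assume $X\cap X^{-1}=\emptyset$. Let $E_J\subset M_L$ be a knot exterior whose group maps into $A$, with the positive meridian mapping to $\eta\in X$. Let $x_+,x_-\in\cA(J)$ satisfy $sx_\pm=q_i^{\pm1}x_\pm$ and $\Bl(x_+,x_-)\ne0$. Then for at least one sign $e$, the image of $x_e$ in $H(N)$ is not $S_e$-torsion.
\end{proposition}

\begin{proof}
Write $q=q_i$, and suppose $ux_+=vx_-=0$ with $u\in S_+$ and $v\in S_-$. As $s-q$ annihilates $x_+$, the value $\Bl(x_+,x_-)$ is represented by a nonzero rational multiple of $1/(s-q)$. By Lemma~\ref{lemma:linking}, $u\bar v\in(\eta-q)\Q\Gamma$. Keeping only the terms supported on $A$ gives
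\begin{equation}\label{equation:divides}
u\bar v\in(\eta-q)\Q A .
\end{equation}
The element $u\bar v$ is a finite product of factors of the forms
\[
g-q^{-1}\ \ (g\in X),\qquad g^{-1}-q\ \ (g\in X),\qquad g-q_j^{\pm1}\ \ (g\in A,\ j\ne i).
\]
Let $g_1,\ldots,g_r\in X$ be the elements occurring in factors of the first two forms. Since $X\cap X^{-1}=\emptyset$, the elements $\eta,\eta g_1,\ldots,\eta g_r$ of the torsion-free abelian group $A$ are nontrivial. Choose a homomorphism $\ell\colon A\to\Q$ that is nonzero on all of them, and scale it so that $\ell(\eta)=1$. Then $\ell(g_h)\ne-1$ for each $h$.

The ring homomorphism $\Q A\to\R$ given by $g\mapsto q^{\ell(g)}$ kills $\eta-q$. It kills no factor of the first two forms by the choice of $\ell$, and none of the third form by \eqref{equation:powers}. This contradicts \eqref{equation:divides}.
\end{proof}

\subsection{Correction terms}

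Let $Y$ be a closed 3-manifold with $H_1(Y)$ of odd order. For $y\in H_1(Y)$, let $d(Y,y)$ be the Ozsv\'ath--Szab\'o correction term of the spin$^c$ structure obtained by adding the Poincar\'e dual of $y$ to the unique spin structure. We use the following facts from \cite{OS03}. Correction terms are additive under connected sum, and $d(Y,-y)=d(Y,y)$. They vanish for spin$^c$ structures that extend over a smooth rational homology ball. Finally, if $(Z,\mathfrak t)$ is a smooth negative definite spin$^c$ cobordism from $Y$ to $Y'$ with $b_1(Z)=0$, then
\begin{equation}\label{equation:OS}
4d(Y',\mathfrak t|_{Y'})-4d(Y,\mathfrak t|_Y)\ge c_1(\mathfrak t)^2+b_2(Z).
\end{equation}

The following proposition combines the argument of \cite[Section~5]{CK21} with that of \cite[Theorem~1.2]{Lee}.

\begin{proposition}\label{proposition:d}
Suppose that $V$ and the slice disk are smooth, and that the Alexander polynomial of $L$ is a power of $(s-2)(2s-1)$. Let $y_1,\ldots,y_l$ be null-homologous loops in $E_L$ such that $\sum_j t^{r_j}y_j=0$ in $H(G_1)$ for some integers $r_j$. Then for every sufficiently large prime $p$ the $y_j$ have lifts $\tilde y_j$ to $\Sigma_p(L)$ such that
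\[
d\bigl(\Sigma_p(L),\,h(\tilde y_1+\cdots+\tilde y_l)\bigr)=0\qquad\text{for all }h\in\Z .
\]
\end{proposition}

\begin{proof}
By hypothesis, the $y_j$ have lifts to the infinite cyclic cover $W_\infty$ whose sum has finite order, say $b$, in $H_1(W_\infty)$. Let $p>\max\{2,b,c\}$ be a prime such that $V$ is a $\Z_p$-homology ball, and let $W_p=W_\infty/\langle t^p\rangle$. Since $p\nmid c$, this cover restricts to the connected $p$-fold cyclic cover of $E_L$. It extends to a cover $V_p$ of $V$ branched over the disk, with $\partial V_p=\Sigma_p(L)$.

For a meridian $\mu$ we have $H_*(W,\mu;\Z_p)=0$. The group ring $\Z_p[t]/(t^p-1)=\Z_p[t]/(t-1)^p$ has a filtration whose quotients are trivial modules, so the homology of $(W,\mu)$ with coefficients in it vanishes as well. Hence $W_p$ has the $\Z_p$-homology of the circle covering $\mu$, and $V_p$ is a rational homology ball.

Project the chosen lifts to $\Sigma_p(L)$, and let $y\in H_1(\Sigma_p(L))$ be their sum. The image of $y$ in $H_1(V_p)$ is killed by $b$. By Fox's formula, the order of $H_1(\Sigma_p(L))$ is a power of $2^p-1$. Every prime factor of $2^p-1$ is congruent to $1$ modulo $p$, so it exceeds $b$. Therefore $y$ maps to zero in $H_1(V_p)$, and its Poincar\'e dual extends over $V_p$.

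The spin$^c$ structures on $\Sigma_p(L)$ that extend over $V_p$ form an orbit of the image of $H^2(V_p)$. This set has odd cardinality and is invariant under conjugation. So it contains a self-conjugate element, which must be the spin structure. Thus the spin$^c$ structure corresponding to $hy$ extends over $V_p$ for every $h$.
\end{proof}

\section{A single example}\label{section:single}

We first describe the knots used in the whole paper. We then distinguish one of them from its reverse, stating the lemmas in the generality required in Section~\ref{section:proof}. Fix an integer $n\ge1$.

\subsection{The construction}

Let $R_m$ be the genus one knot of \cite[Section~2.1]{Cha21}. Its Seifert surface has two unknotted, untwisted bands and Seifert matrix $\begin{psmallmatrix}0&m+1\\ m&0\end{psmallmatrix}$. Let $\alpha$ and $\beta$ be the linking circles of the bands. The knot $R=R_1$ is $9_{46}$, and we take $(R,\alpha,\beta)$ to be the triple $(R,\alpha_J,\alpha_D)$ of \cite[Section~2.2]{CK21}.

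Write $R_m(J,C)$ for the satellite with companion $J$ along $\alpha$ and companion $C$ along $\beta$. In its exterior, $\alpha$ and $\beta$ will denote the positive meridians of $J$ and $C$. They form a $\Q$-basis of the Alexander module, and we orient $R_m$ so that
\begin{equation}\label{equation:eigen}
s\alpha=q_m\alpha,\qquad s\beta=q_m^{-1}\beta .
\end{equation}
Both $s-q_m$ and $s^{-1}-q_m$ annihilate $\Bl(\alpha,\alpha)$, so it is zero, and $\Bl(\alpha,\beta)\ne0$ by nonsingularity. The eigenvalues in \eqref{equation:eigen} are unchanged when a knot $K$ is replaced by $-K$, and are exchanged when it is replaced by $\pm\tau(K)$. Cutting a band shows that $R_m(J,U)$ and $R_m(U,C)$ are ribbon.

Let $P$ be the positively clasped 2-twisted Whitehead doubling operator, so that $P(U)$ is the stevedore knot, which is ribbon. From the Seifert matrix $\begin{psmallmatrix}-1&1\\0&2\end{psmallmatrix}$, the meridian $\gamma$ of the companion satisfies, up to a unit,
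\begin{equation}\label{equation:stevedore}
\Bl(\gamma,\gamma)=\frac{(s-1)^2}{2s^2-5s+2}\ne0 .
\end{equation}
Let $T$ be the left-handed trefoil. Its signature function equals $2$ on two thirds of the circle and $0$ on the rest, so $\rhot_0(T)=4/3$. For $m\ge1$ and $k\ge0$ define
\[
B_k=P^n(kT),\qquad F_{m,k}=R_m(B_k,-B_k),\qquad J_{m,k}=F_{m,k}\cs-\tau(F_{m,k}),
\]
where $kT$ is the connected sum of $k$ copies of $T$. All our examples have the form $R(J_{m,k},C)$. For Theorem~\ref{theorem:main}, $C$ is the positive untwisted Whitehead double $D$ of the right-handed trefoil.

The exterior of $J_{m,k}$ contains four copies of $E_{B_k}$, up to orientation, two in each summand. We call them \emph{towers}. Each tower contains the exterior of $kT$ or of its mirror image, which we call its \emph{core}. A tower has \emph{sign} $e=\pm1$ if its meridian has eigenvalue $q_m^{e}$ in $\cA(J_{m,k})$. The construction is designed so that
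\begin{equation}\label{equation:sign}
\text{the core of a tower of sign $e$ is the exterior of a knot with }\rhot_0=\tfrac43ek .
\end{equation}
For $F_{m,k}$ this follows from \eqref{equation:eigen}. The other summand is the mirror image of $F_{m,k}$, and reflection both inverts the eigenvalues and negates $\rhot_0$.

Recall from \cite[Definition~2.2]{CHH13} that a knot is \emph{$r$-positive} if it bounds a smooth disk in a smooth simply connected 4-manifold with boundary $S^3$, whose $H_2$ has a basis of disjoint surfaces of square $+1$ in the disk exterior, with fundamental groups mapping into the $r$th derived subgroup of the group of that exterior. Using $-1$ instead defines \emph{$r$-negative}, and \emph{$r$-bipolar} means both. The $r$-bipolar knots are closed under connected sum, reversal, and reflection.

\begin{lemma}\label{lemma:properties}
\leavevmode
\begin{enumerate}
\item The knots $J_{m,k}$ and $R(J_{m,k},C)$ are $n$-bipolar.
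\item The knot $R(J_{m,k},D)$ is topologically slice.
\item The knot $R(J_{m,k},C)$ has genus one and is a positive mutant of a ribbon knot.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use two facts from \cite[Propositions~3.1 and~3.3]{CHH13}, together with their negative versions. A knot that can be unknotted by changing positive crossings is 0-positive. A winding number zero satellite operator with slice pattern takes $r$-positive knots to $(r+1)$-positive knots.

Thus $kT$ and $P(kT)$ are 0-negative. Changing a crossing in the clasp shows that $P(kT)$ is also 0-positive, so $B_k$ is $(n-1)$-bipolar. Since $R_m(U,-B_k)$ is slice, $F_{m,k}$ is $n$-bipolar, and so is $J_{m,k}$. Since $R(U,C)$ is slice, $R(J_{m,k},C)$ is $(n+1)$-bipolar, hence $n$-bipolar.

(2) The knot $D$ is topologically slice \cite{FQ90}, so $R(J_{m,k},D)$ is topologically concordant to the ribbon knot $R(J_{m,k},U)$.

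(3) The knot has a genus one Seifert surface and nontrivial Alexander polynomial. The mutation is Kearton's \cite{Kea89}, applied to a band in place of a single strand. Write $F=F_{m,k}$. Choose a ball $[-1,1]^3$ that meets the Seifert surface exactly in the part of the $\alpha$-band tied into $-\tau(F)$. Arrange that this part has ends $\{\pm1\}\times[-\frac12,\frac12]\times\{0\}$, with positive normal $(0,0,1)$ at both.

Rotate the ball by $(x,y,z)\mapsto(-x,-y,z)$. This exchanges the two ends and preserves the normal, so the rotated piece fits into an oriented Seifert surface. Hence the mutation is positive. The band is still untwisted, but its knotted part is now traversed backwards, so it is tied into $-F$. The mutant is therefore $R(F\cs-F,C)$. It is ribbon because $F\cs-F$ and $R(U,C)$ are ribbon.
\end{proof}

\begin{theorem}\label{theorem:single}
Let $K^0=R(J_{1,0},D)$, and let $K=R(J_{1,k},D)$ with $k>\frac32\kappa\crs(K^0)$. Then $K$ is not rationally concordant to $\tau(K)$. In particular, $K$ is not rationally slice, although it is a positive mutant of a ribbon knot.
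\end{theorem}

\subsection{The curve $\alpha$ in a smooth slice disk exterior}

We rely on the following computation of Cha and M.~H.~Kim, whose case $p=3$ is in \cite{CHH13}.

\begin{theorem}[{\cite[Theorem~5.4]{CK21}}]\label{theorem:CK}
For every odd prime $p$, a lift $\tilde\alpha$ of $\alpha$ satisfies
$d(\Sigma_p(R(U,D)),2^{p-1}\tilde\alpha)<0$.
\end{theorem}

The choice of lift does not matter, since deck transformations permute the lifts and preserve the spin structure. The next lemma transfers this computation to our knots. A more general comparison of correction terms is proved in \cite{KKK}; in our case there is a short direct argument.

\begin{lemma}\label{lemma:d}
Let $J$ be 0-bipolar, $K=R(J,D)$, and $p$ an odd prime. Then $d(\Sigma_p(K),0)=0$, and $d(\Sigma_p(K),2^{p-1}\tilde\alpha)<0$ for every lift $\tilde\alpha$ of $\alpha$.
\end{lemma}

\begin{proof}
Let $Y=\Sigma_p(R(U,D))$ and $Y'=\Sigma_p(K)$. Since $R(U,D)$ is slice, $d(Y,0)=0$. So it suffices to show that $d(Y',h\tilde\alpha)=d(Y,h\tilde\alpha)$ for all $h\in\Z$.

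Take a disk exhibiting $J$ as 0-negative, and remove a small ball centered on it. The exterior $Z_0$ of the remaining annulus is a cobordism rel boundary from $E_U$ to $E_J$. Its homology relative to either end is free and concentrated in degree two, with a basis of disjoint closed surfaces of square $-1$.

The manifold $Y'$ is obtained from $Y$ by replacing $p$ copies of $E_U$ with $E_J$. Replacing the corresponding copies of $E_U\times[0,1]$ in $Y\times[0,1]$ with $Z_0$ gives a cobordism $Z$ from $Y$ to $Y'$. By excision, $H_1(Y)\cong H_1(Z)\cong H_1(Y')$, and $H_2(Z)$ has a basis of disjoint surfaces of square $-1$.

Since $H_1(Z)$ has odd order, the Poincar\'e dual of the sum of these surfaces reduces to $w_2(Z)$. It is therefore $c_1(\mathfrak t)$ for a spin$^c$ structure $\mathfrak t$. We have $c_1(\mathfrak t)^2=-b_2(Z)$, and $\mathfrak t$ restricts to the spin structure on both ends. The annulus $\tilde\alpha\times[0,1]$ misses the surfaces, so its dual class is torsion. Add $h$ times this class to $\mathfrak t$ and apply \eqref{equation:OS} to get $d(Y',h\tilde\alpha)\ge d(Y,h\tilde\alpha)$. Since $J$ is also 0-positive, the same argument with orientations reversed gives the opposite inequality.
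\end{proof}

Let $L$ and $W$ be as in Section~\ref{section:obstructions}. Suppose that some of the connected summands of $L$, indexed by a set $I$, are copies of a knot $R(J,C)$. Let $\alpha_\nu$ and $\beta_\nu$ be the curves in the copy $\nu\in I$. Note that $t^c\alpha_\nu=2\alpha_\nu$ in $H(G_1)$. We say that these copies are \emph{separated} in $W$ if
\begin{equation}\label{equation:separated}
\alpha_\nu+t^r\alpha_{\nu'}\ne0\ \text{ in }H(G_1)\qquad\text{for all }\nu,\nu'\in I\text{ and }r\in\Z .
\end{equation}
The case $\nu=\nu'$ is included.

\begin{lemma}\label{lemma:separated}
Under the hypotheses on $L$, $V$, and the disk in Proposition~\ref{proposition:d}, any family of summands of $L$ that are copies of $R(J_{m,k},D)$ is separated in $W$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_\nu=0$, or that $\alpha_\nu+t^r\alpha_{\nu'}=0$ with $\nu\ne\nu'$. Apply Proposition~\ref{proposition:d} to this relation, and subtract the equation for $h=0$ from the equation for $h=2^{p-1}$. The correction terms of the other summands cancel. By Lemmas~\ref{lemma:properties}(1) and~\ref{lemma:d}, what remains is a sum of one or two negative numbers, which cannot be zero.

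Finally, suppose that $t^r\alpha_\nu=-\alpha_\nu$. Since $\alpha_\nu\ne0$, we have $r\ne0$. Then $\alpha_\nu=t^{2rc}\alpha_\nu=4^r\alpha_\nu$, which is again impossible.
\end{proof}

\subsection{Towers and the proof of Theorem~\ref{theorem:single}}

\begin{lemma}\label{lemma:tower}
Let $G_2\supset G_3$ be admissible subgroups with $[G_2,G_2]\subset G_3$. For $r\ge3$, let $G_{r+1}$ be the kernel of $G_r\to H(G_r)$. Suppose that a tower in $M_L$ has its meridian $\gamma$ in $G_2$. Then the group of its core has abelian image in $G/G_{n+3}$, and this image is nontrivial if and only if $\gamma\notin G_3$.
\end{lemma}

\begin{proof}
The tower consists of nested knot exteriors $E^0\supset\cdots\supset E^n$, where $E^r$ is the exterior of $P^{n-r}(kT)$ up to orientation. Let $\gamma_r$ be the meridian of $E^r$, so that $\gamma_0=\gamma$. The group $\pi_1E^r$ is normally generated by $\gamma_r$, and its commutator subgroup contains $\gamma_{r+1}$. Hence $\gamma_r\in G_h$ implies $\gamma_{r+1}\in G_{h+1}$, for any $h\ge2$. It follows that $\pi_1E^r$ maps into $G_{r+2}$, and so has abelian image in $G/G_{r+3}$. It also follows that $\gamma_n\in G_{n+3}$ if $\gamma\in G_3$.

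Conversely, suppose that $\gamma_r\notin G_{r+3}$ for some $r<n$. If $\gamma_{r+1}$ were zero in $H(G_{r+3})$, then Lemma~\ref{lemma:linking} would give $f(\eta)\in\Q[G/G_{r+3}]$, where $f$ represents $\Bl(\gamma_{r+1},\gamma_{r+1})$ and $\eta$ is the image of $\gamma_r$. Clearing the denominator and keeping only the terms supported on $\langle\eta\rangle$, we would find that $f$ is a Laurent polynomial, contrary to \eqref{equation:stevedore}. Thus $\gamma_{r+1}\notin G_{r+4}$. By induction, $\gamma\notin G_3$ implies $\gamma_n\notin G_{n+3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:single}]
Suppose that $L=K\cs-\tau(K)$ is rationally slice. Let $Z\subset H(G_1)$ be the $\frac12$-eigenspace of $t^c$, let $G_2$ be the kernel of $G_1\to H(G_1)/Z$, and put $A=G_1/G_2$. Every tower meridian lies in $[G_1,G_1]\subset G_2$. The curve $\alpha$ of $-\tau(K)$ has eigenvalue $\frac12$, so it lies in $G_2$, and the tower meridians of that summand lie in $[G_2,G_2]$.

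Let $X\subset A$ be the conjugacy class in $G/G_2$ of the curve $\alpha$ of $K$. It consists of the images of the elements $t^r\alpha$. These lie in the 2-eigenspace of $t^c$, which meets $Z$ trivially. So $X\cap X^{-1}=\emptyset$ by Lemma~\ref{lemma:separated}.

Apply Proposition~\ref{proposition:duality}, with $N=G_2$ and $i=1$, to the meridians of the two towers of $F_{1,k}$ in $K$. For some sign $e$, the meridian of the tower of sign $e$ is not $S_e$-torsion. The meridians of the towers of sign $-e$ in $K$ are $S_e$-torsion, by the definition of $S_e$. Let $G_3$ be the kernel of $G_2\to H(G_2)/(S_e\text{-torsion})$. Then the number $h$ of towers with meridian outside $G_3$ is at least one, and all these towers lie in $K$ and have sign $e$.

Define $G_{n+3}$ as in Lemma~\ref{lemma:tower}, and let $\phi\colon\pi_1M_L\to G/G_{n+3}$ be the induced map. By that lemma, \eqref{equation:sign}, and Theorem~\ref{theorem:rho}(1) and (2),
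\[
0=\rhot(L,\phi)=\rhot(K^0\cs-\tau(K^0),\phi')+\tfrac43ehk .
\]
By Theorem~\ref{theorem:rho}(3), the first term on the right has absolute value at most $2\kappa\crs(K^0)<\frac43k$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{theorem:main} and~\ref{theorem:top}}\label{section:proof}

We keep $n\ge1$ fixed; the case $n=0$ of Theorem~\ref{theorem:main} follows from the case $n=1$. Let $C_1,C_2,\ldots$ be any knots. For $j\ge1$ put
\[
K_j^0=R(J_{j,0},C_j),\qquad w_j=2^j\crs(K_j^0)>0 .
\]
Choose integers $k_j>3\kappa w_j$, and define
\[
K_j=R(J_{j,k_j},C_j).
\]
Consider a finite connected sum
\begin{equation}\label{equation:L}
L=Q\cs\mathop{\#}_j\bigl(a_jK_j\cs b_j\tau(K_j)\bigr),
\end{equation}
where $Q$ has Alexander polynomial one and the integers $a_j,b_j$ are not all zero. Replacing $L$ by $-L$ or $\pm\tau(L)$ preserves both its form and whether it is rationally slice. So we may assume that there is an index $i$ with
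\begin{equation}\label{equation:max}
a_i>0\qquad\text{and}\qquad w_ia_i\ge w_j\max\{|a_j|,|b_j|\}\ \text{ for all }j .
\end{equation}
Let $I$ index the $a_i$ copies of $K_i$ in \eqref{equation:L}. Both theorems rest on the following proposition.

\begin{proposition}\label{proposition:main}
Suppose that $L$ bounds a locally flat disk in a topological rational homology ball, with exterior $W$. Then the copies of $K_i$ are not separated in $W$.
\end{proposition}

\begin{proof}
Suppose that they are separated. As before, let $Z\subset H(G_1)$ be the $\frac12$-eigenspace of $t^c$, let $G_2$ be the kernel of $G_1\to H(G_1)/Z$, and put $A=G_1/G_2$. All tower meridians lie in $G_2$. Let $X\subset A$ consist of the images of the elements $t^r\alpha_\nu$ with $r\in\Z$ and $\nu\in I$. This set is invariant under conjugation in $G/G_2$. Since the 2-eigenspace meets $Z$ trivially, \eqref{equation:separated} gives $X\cap X^{-1}=\emptyset$. Let $S_\pm=S_\pm(i,X)$.

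By Proposition~\ref{proposition:duality}, for each $\nu\in I$ there is a sign $e_\nu$ and a tower of sign $e_\nu$ in the copy $\nu$ whose meridian is not $S_{e_\nu}$-torsion in $H(G_2)$. Choose a sign $e$ that equals $e_\nu$ for at least half of the $\nu\in I$. Let $G_3$ be the kernel of $G_2\to H(G_2)/(S_e\text{-torsion})$, and let $h$ be the number of towers in $M_L$ whose meridians are not in $G_3$. Then $h\ge a_i/2$.

We claim that these $h$ towers all lie in copies of $K_i$ and have sign $e$. Let $\gamma$ be the meridian of any other tower. Since $a_i>0$, the sum \eqref{equation:L} contains no copy of $-K_i$, so there are three cases.
\begin{enumerate}
\item The tower lies in a copy of $\pm\tau(K_j)$, for any $j$. The curve $\alpha$ of that copy has eigenvalue $\frac12$ and so lies in $G_2$. Hence $\gamma\in[G_2,G_2]$.
\item The tower lies in a copy of $\pm K_j$ with $j\ne i$. Then $\gamma$ is annihilated in $H(G_2)$ by $g-q_j$ or $g-q_j^{-1}$, where $g\in A$ is the image of the curve $\alpha$ of that copy.
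\item The tower lies in a copy of $K_i$ and has sign $-e$. Then $\gamma$ is annihilated in $H(G_2)$ by $g-q_i^{-e}$ for some $g\in X$.
\end{enumerate}
In each case $\gamma\in G_3$, which proves the claim.

Define $G_{n+3}$ as in Lemma~\ref{lemma:tower}, and let $\phi\colon\pi_1M_L\to G/G_{n+3}$ be the induced map. The knot $L$ is obtained from
\[
L^0=\mathop{\#}_j\bigl(a_jK_j^0\cs b_j\tau(K_j^0)\bigr)
\]
by satellite operations along an unlink, which insert $E_Q$ and the cores of all the towers. The commutator subgroup of $\pi_1E_Q$ is perfect and $G/G_{n+3}$ is solvable, so $\pi_1E_Q$ has abelian image. Since $\rhot_0(Q)=0$, the knot $Q$ contributes nothing to the formula of Theorem~\ref{theorem:rho}(2). By Lemma~\ref{lemma:tower}, the claim, and \eqref{equation:sign}, exactly $h$ cores contribute, each by $\frac43ek_i$. With Theorem~\ref{theorem:rho}(1) we obtain
\begin{equation}\label{equation:final}
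0=\rhot(L,\phi)=\rhot(L^0,\phi')+\tfrac43ehk_i .
\end{equation}

Crossing number is subadditive under connected sum, so \eqref{equation:max} gives
\[
\crs(L^0)\le\sum_j2^{-j}w_j(|a_j|+|b_j|)\le2w_ia_i .
\]
By Theorem~\ref{theorem:rho}(3) and the choice of $k_i$,
\[
|\rhot(L^0,\phi')|\le2\kappa w_ia_i<\tfrac23a_ik_i\le\tfrac43hk_i ,
\]
which contradicts \eqref{equation:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take $C_j=D$ for all $j$. Lemma~\ref{lemma:properties} shows that the $K_j$ have genus one and satisfy (1) and (2). If (3) failed, some knot $L$ satisfying \eqref{equation:L} and \eqref{equation:max} would bound a smooth disk in a smooth rational homology ball. The Alexander polynomial of $L$ is a power of $(s-2)(2s-1)$, so the copies of $K_i$ would be separated by Lemma~\ref{lemma:separated}. This contradicts Proposition~\ref{proposition:main}.

Finally, if $\sum a_jK_j$ lies in $\Fix(\tau)+\Delta$, then $\sum a_j(K_j-\tau(K_j))$ lies in $\Delta$, and all $a_j$ vanish by (3).
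\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:top}]
By \cite[Proposition~2.6]{COT04} we can choose the $C_j$ so that the numbers $\rhot_0(C_j)$ are linearly independent over $\Z$. By Lemma~\ref{lemma:properties}(3), each $K_j$ has genus one and is a positive mutant of a ribbon knot. Suppose that a knot $L$ satisfying \eqref{equation:L} and \eqref{equation:max}, with $Q=U$, is trivial in $\cC_\Q^{\mathrm{top}}$. By Proposition~\ref{proposition:main}, it suffices to show that the copies of $K_i$ are separated. In place of correction terms we use the metabelian argument of \cite{Kim}.

Let $Z'\subset H(G_1)$ be the 2-eigenspace of $t^c$, let $N$ be the kernel of $G_1\to H(G_1)/Z'$, and let $\psi\colon\pi_1M_L\to G/N$ be the induced map. It kills $\alpha$ in each copy of $\pm K_j$, and $\beta$ in each copy of $\pm\tau(K_j)$. Since $G/N$ is metabelian, Theorem~\ref{theorem:rho}(2) expresses $\rhot(L,\psi)$ as a sum over the connected summands of $L$. A second application splits the term of each summand into contributions from the pattern $R$ and from the two companions.

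The pattern contributes zero. Indeed, the exterior of the ribbon disk obtained by cutting the band dual to $\alpha$ is built from $M_R\times[0,1]$ by attaching a 2-handle along $\alpha$ and handles of higher index, and likewise for $\beta$. So the induced homomorphism on $\pi_1M_R$ extends over one of these two exteriors, and Theorem~\ref{theorem:rho}(1) applies. The first companion also contributes zero, because $\rhot_0(J_{j,k_j})=0$. Hence
\[
0=\rhot(L,\psi)=\sum_j\operatorname{sign}(a_j)\,h_j\,\rhot_0(C_j),
\]
where $h_j$ is the number of copies of $\pm K_j$ whose curve $\beta$ is not in $N$. By linear independence, $h_i=0$. Thus for $\nu\in I$ the class $\beta_\nu\in H(G_1)$ lies in $Z'$. It also satisfies $t^c\beta_\nu=\frac12\beta_\nu$, so it is zero.

Now suppose that $\alpha_\nu+t^r\alpha_{\nu'}=0$ with $\nu,\nu'\in I$. Apply Lemma~\ref{lemma:linking} to the admissible subgroup $G_1$ and the exterior $E_L\subset M_L$, with $\eta=t^c$ and $y=\beta_\nu$. In $\cA(L)$, the value $\Bl(\alpha_\nu,\beta_\nu)$ is a nonzero rational multiple of $1/(s-2)$, and different summands are orthogonal. The lemma therefore says that $1/(t^c-2)$ is a Laurent polynomial if $\nu\ne\nu'$, and that $(1+t^r)/(t^c-2)$ is one if $\nu=\nu'$. Both functions have a pole at $t=2^{1/c}$. So the copies of $K_i$ are separated, as required.
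\end{proof}

\begin{thebibliography}{DKLT26}

\bibitem[Cha07]{Cha07}
J.~C. Cha, \emph{The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~885.

\bibitem[Cha16]{Cha16}
J.~C. Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. \textbf{69} (2016), 1154--1209.

\bibitem[Cha21]{Cha21}
J.~C. Cha, \emph{Primary decomposition in the smooth concordance group of topologically slice knots}, Forum Math. Sigma \textbf{9} (2021); arXiv:1910.14629.

\bibitem[CK21]{CK21}
J.~C. Cha and M.~H. Kim, \emph{The bipolar filtration of topologically slice knots}, Adv. Math. \textbf{388} (2021); arXiv:1710.07803.

\bibitem[CDR14]{CDR14}
T.~D. Cochran, C.~W. Davis, and A.~Ray, \emph{Injectivity of satellite operators in knot concordance}, J. Topol. \textbf{7} (2014), 948--964.

\bibitem[CHH13]{CHH13}
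T.~D. Cochran, S.~Harvey, and P.~Horn, \emph{Filtering smooth concordance classes of topologically slice knots}, Geom. Topol. \textbf{17} (2013), 2103--2162.

\bibitem[CHL09]{CHL09}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem[CHL11]{CHL11}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[COT04]{COT04}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[DKLT26]{DKLT}
C.~Donatone, M.~Kegel, L.~Lewark, and P.~Tru\"ol, \emph{The Conway knot has infinite concordance order}, arXiv:2606.30422.

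\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[GP26]{GP}
M.~Golla and J.~Pinz\'on-Caicedo, \emph{The Conway knot has infinite order in smooth concordance}, arXiv:2609.22378.

\bibitem[Kea89]{Kea89}
C.~Kearton, \emph{Mutation of knots}, Proc. Amer. Math. Soc. \textbf{105} (1989), 206--208.

\bibitem[KKK19]{KKK}
M.~H. Kim, S.-G. Kim, and T.~Kim, \emph{One-bipolar topologically slice knots and primary decomposition}, arXiv:1911.08055.

\bibitem[Kim22]{Kim}
T.~Kim, \emph{Knot reversal and rational concordance}, arXiv:2202.02496.

\bibitem[KimL19]{KimLiv}
T.~Kim and C.~Livingston, \emph{Knot reversal acts non-trivially on the concordance group of topologically slice knots}, arXiv:1904.12014.

\bibitem[KL99]{KL99}
P.~Kirk and C.~Livingston, \emph{Twisted knot polynomials: inversion, mutation and concordance}, Topology \textbf{38} (1999), 663--671.

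\bibitem[KL01]{KL01}
P.~Kirk and C.~Livingston, \emph{Concordance and mutation}, Geom. Topol. \textbf{5} (2001), 831--883.

\bibitem[Lee25]{Lee}
J.~Lee, \emph{Rational concordance of double twist knots}, arXiv:2504.07636.

\bibitem[Lei06]{Lei06}
C.~Leidy, \emph{Higher-order linking forms for knots}, Comment. Math. Helv. \textbf{81} (2006), 755--781.

\bibitem[Liv83]{Liv83}
C.~Livingston, \emph{Knots which are not concordant to their reverses}, Quart. J. Math. Oxford Ser. (2) \textbf{34} (1983), 323--328.

\bibitem[OS03]{OS03}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[Pic20]{Pic20}
L.~Piccirillo, \emph{The Conway knot is not slice}, Ann. of Math. (2) \textbf{191} (2020), 581--591.

\end{thebibliography}

\end{document}
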